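\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\pf}[1]{\noindent\textit{Proof of #1.}}
\newcommand{\epf}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}

\begin{document}
\baselineskip 14pt

\title{The set of L-space knots in a twist family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{K_n\}$ be the family obtained by twisting a knot along an arbitrary unknotted circle.
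We show that the set of integers $n$ for which $K_n$ is an L-space knot is an interval or the complement of a finite interval, and that every such set occurs.
If the set has at least three elements, then the circle links the knot coherently, and all L-space surgeries on all members of the family can be read off from the linking number and the Alexander polynomial of one member.
In particular a family with linking number zero contains at most two L-space knots, as Baker and Motegi expected.
In contrast, twisting two coherent strands can produce an arbitrarily large finite number of them.
We also show that the figure-eight knot lies in no twist family with infinitely many L-space knots.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

A rational homology $3$--sphere $Y$ is an \textit{L-space} when $\widehat{\mathrm{HF}}(Y)$, taken over $\F=\Z/2\Z$, has dimension $|H_1(Y;\Z)|$.
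Write $K(m)$ for the result of $m$--surgery on a knot $K\subset S^3$, where $m\in\mathbb{Q}$.
If $K(m)$ is an L-space, we call $(K,m)$ an \textit{L-space surgery} and $K$ an \textit{L-space knot}, \textit{positive} or \textit{negative} according to the sign of $m$.
Only the trivial knot is both.

Throughout, $c$ is an unknotted circle in $S^3-K$ such that every disk bounded by $c$ meets $K$ at least twice, and $w\ge 0$ is the linking number of $K$ and $c$.
We say that $c$ links $K$ \textit{coherently} if some such disk meets $K$ exactly $w$ times.
The $n$--twist along $c$, that is $(-1/n)$--surgery on $c$, carries $(K,m)$ to $(K_n,m_n)$, where $m_n=m+nw^2$.
Put
\[
\LL=\LL(K,c)=\{\,n\in\Z \mid K_n \text{ is an L-space knot}\,\}.
\]

\begin{question}
\label{motivation}
Which sets occur as $\LL(K,c)$?
For which integers $n$ is $(K_n,m_n)$ an L-space surgery?
\end{question}

Motegi \cite[Theorem~1.4]{Mot} considered a seiferter $c$ for a small Seifert fibered surgery $(K,m)$.
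He proved that the family $\{(K_n,m_n)\}$ contains an infinite interval of L-space surgeries exactly when $(m,0)$--surgery on $K\cup c$ gives an L-space.
Using the work of Rasmussen and Rasmussen \cite{RR}, Baker and Motegi \cite[Section~1.3]{BM2} removed the hypothesis on Seifert fibrations.
They showed that $\LL$ is infinite if and only if it is nonempty and the $(m,0)$--surgery is an L-space, and that in this case $\LL$ contains a half-line and $c$ links $K$ coherently.

These results do not locate the ends of $\LL$, and they do not describe $\LL$ when it is finite.
In the finite case Baker and Motegi raise the question of an upper bound for $|\LL|$, perhaps in terms of the winding and wrapping numbers \cite[Section~6]{BM2}.
For $w=0$ they prove $|\LL|\le 3$, and they expect that $\LL$ consists of at most two consecutive integers \cite[Theorem~1.5 and the comment following it]{BM1}.

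We answer Question~\ref{motivation} for arbitrary $K$ and $c$.
An \textit{interval} of integers may be empty, finite or infinite.

\begin{theorem}
\label{shape}
A subset of $\Z$ equals $\LL(K,c)$ for some $K$ and $c$ if and only if it is an interval or the complement of a finite interval.
\end{theorem}

The next theorem replaces ``infinitely many'' by ``three'' in the coherence theorem of Baker and Motegi.

\begin{theorem}
\label{three}
If $|\LL|\ge 3$, then $w\ge 2$ and $c$ links $K$ coherently.
Moreover, after renumbering the family and possibly taking its mirror image, $K_{-1}$, $K_0$ and $K_1$ are positive L-space knots.
\end{theorem}

Hence, if $w\le 1$ or the linking is not coherent, then $\LL\subset\{a,a+1\}$ for some $a$.
This confirms the expectation in \cite{BM1}.
The bound is sharp, because the Whitehead link gives a family containing the trivial knot and a trefoil.
For coherent linking there is no bound, even when the winding and wrapping numbers are both $2$.

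\begin{theorem}
\label{finite}
Let $k\ge 1$, and let $K_n$ be the closure of the $4k$--braid $(\sigma_1\cdots\sigma_{4k-1})^{6k+1}\sigma_1^{2n}$.
Then $K_n$ is an L-space knot if and only if $|n|\le k$.
\end{theorem}

To locate the ends of $\LL$ we need some notation.
Let $K$ be a positive L-space knot of genus $g$, and normalize $\Delta_K(t)\in\Z[t]$ so that $\Delta_K(0)=1$.
By \cite{OSlens},
\[
\frac{\Delta_K(t)}{1-t}=\sum_{i\in\Gamma}t^i
\]
for a set $\Gamma\subset\Z_{\ge 0}$ which contains $0$ and all $i\ge 2g$, but not $2g-1$.
Put
\[
u(i)=\bigl|\Gamma\cap\{i-w+1,\dots,i\}\bigr|,\qquad \ell=2g+w-1.
\]
Thus $u(i)=0$ for $i<0$ and $u(i)=w$ for $i\ge\ell$.
For a positive integer $m\ge\ell$ define $u_m:\Z\to\Z$ by
\[
u_m(i+km)=u(i)+kw\qquad(0\le i<m,\ k\in\Z).
\]
The symbol $\doteq$ means equality up to multiplication by a signed monomial.
By Theorem~\ref{three}, the following applies to every twist family with at least three L-space knots.

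\begin{theorem}
\label{formula}
Suppose that $K_{-1}$, $K_0=K$ and $K_1$ are positive L-space knots, and let $n\ne0$.
Below, $i$ and $a$ range over the integers.
\begin{enumerate}
\item
Let $m\ge\ell$ be an integer.
Then $(K_n,m_n)$ is an L-space surgery if and only if $m_n\ne 0$ and
\[
u_m(i)-u_m(i+aw)\le 1+a/n\quad\text{whenever } a\,n\,m_n>0.
\]
\item
$K_n$ is a positive L-space knot if and only if
\[
u(i)-u(i+aw)\le 1+a/n\quad\text{whenever } an>0.
\]
\item
$K_n$ is a negative L-space knot if and only if $\ell+nw^2<0$ and
\[
u_\ell(i)-u_\ell(i+aw)\le 1+a/n\quad\text{whenever } a>0.
\]
\item
$\displaystyle \Delta_{K_n}(t)\doteq\frac{1-t}{1-t^w}\sum_{i=0}^{\ell}\bigl(u(i)-u(i-1)\bigr)\,t^{\,i+nw\min\{u(i),\,u(i-1)\}}$.
\end{enumerate}
\end{theorem}

The L-space surgeries on an L-space knot are determined by its sign and genus, so (2)--(4) give all L-space surgeries on all the $K_n$.
The condition on the $(m,0)$--surgery in Motegi's theorem now becomes a finite count.

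\begin{corollary}
\label{infinite}
Under the hypothesis of Theorem~\ref{formula}, the following are equivalent for each integer $m\ge\ell$.
\begin{enumerate}
\item The result of $(m,0)$--surgery on $K\cup c$ is an L-space.
\item $u(i)-u(i+aw)\le 1$ for all $i$ and all $a>0$.
\item $(K_n,m_n)$ is an L-space surgery for all $n\ge 0$.
\item $\LL$ is infinite.
\end{enumerate}
\end{corollary}

Motegi \cite[Question~1.1]{Mot} also asks which knots $K$ have a circle $c$ with $\LL(K,c)$ infinite.
We obtain an obstruction.
Write the symmetrized Alexander polynomial as $\sum_i a_it^i$ with $\sum_i a_i=1$, and let $t_i(K)=\sum_{j\ge1}j\,a_{i+j}$ be the torsion coefficients.

\begin{theorem}
\label{obstruction}
If $\LL(K,c)$ is infinite for some $c$, then $t_i(K)\ge0$ for all $i\ge0$, and $a_{g(K)}>0$.
In particular, no such circle exists for the figure-eight knot or for a nontrivial knot with trivial Alexander polynomial.
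\end{theorem}

It follows quickly from \cite{RR} that the L-space knots of one sign form an interval.
The difficulty in Theorem~\ref{shape} lies in comparing the two signs, which we do in Section~\ref{opposite} by a counting argument in the rational surgery formula.
Theorems~\ref{three} and \ref{formula} are proved in Section~\ref{simple circles}, where we recover $\Delta_{K\cup c}$ from $\Delta_K$ and $w$.
Santoro and Zhou \cite{SZ} have used torsions of partially filled link exteriors to find the L-space surgeries on two-bridge links, and the connection between twist families and L-space links appears in \cite[Lemma~6.2]{CZZ}.
Section~\ref{examples} contains the examples, Section~\ref{no circle} proves Theorem~\ref{obstruction}, and Section~\ref{questions} records what remains open.

\section{L-space slopes}
\label{slopes}

We use the following facts freely.
If $J$ is a positive L-space knot, then $\tau(J)=g(J)$ and $\Delta_J$ has breadth $2g(J)$ \cite{OSlens}.
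Furthermore $J(r)$ is an L-space for every nonzero $r\ge 2g(J)-1$, and for no other $r\in\mathbb{Q}$ if $J$ is nontrivial \cite[Proposition~9.6]{OSrat}.

Let $M$ be a compact oriented $3$--manifold with torus boundary.
An \textit{L-space slope} of $M$ is a slope whose filling is an L-space.
If one exists, then $b_1(M)=1$.
We then choose a surjection $\phi:H_1(M)\to\Z$, and expand the Turaev torsion $\Theta(M)$ as a series in the direction of increasing $\phi$.
Let $\iota:H_1(\partial M)\to H_1(M)$ be induced by inclusion.

\begin{theorem}[{\cite[Theorem~1.6 and Sections~1--3]{RR}}]
\label{RRthm}
Suppose that $M$ has at least two L-space slopes.
\begin{enumerate}
\item
$\Theta(M)\doteq\sum_{h\in S}[h]$ for a set $S\subset H_1(M)$ which contains every $h$ with $\phi(h)\gg0$ and no $h$ with $\phi(h)\ll0$.
\item
Let $\DD$ be the set of $\delta\in H_1(\partial M)$ with $\phi(\iota\delta)>0$ and $S+\iota\delta\not\subset S$.
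If $\DD=\emptyset$, then every slope except the rational longitude is an L-space slope.
Otherwise the L-space slopes form a closed arc whose endpoints are consecutive among the slopes of elements of $\DD$.
\end{enumerate}
Moreover, if a knot $J$ in an L-space $Y$ satisfies $\dim\widehat{\mathrm{HFK}}(Y,J)=|H_1(Y)|$, then its meridian is an interior point of the set of L-space slopes of its exterior.
\end{theorem}

The rational longitude is never an L-space slope, so we have the following.

\begin{corollary}
\label{arc}
The arc which joins two L-space slopes and avoids the rational longitude consists of L-space slopes.
\end{corollary}

Let $Y(m,s)$ be the result of $(m,s)$--surgery on $K\cup c$, and put $M_m=K(m)-\mathrm{int}N(c)$.
Then $K_n(m_n)=Y(m,-1/n)$, and the rational longitude of $M_m$ is $s=w^2/m$.
In the coordinate $n=-1/s$ it is $-m/w^2$, which is $\infty$ if $w=0$.

Write $\LL=\LL^+\cup\LL^-$ according to the sign of the L-space knot.
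Passing to the mirror image of $K\cup c$ replaces $\LL^\pm$ by $-\LL^\mp$.
The next argument is of the kind used in \cite{BM2}.

\begin{lemma}
\label{interval}
$\LL^+$ and $\LL^-$ are intervals.
More precisely, if $a<b$ lie in $\LL^+$ and $m$ is large, then $Y(m,-1/n)$ is an L-space for every rational $n\in[a,b]$.
\end{lemma}

\pf{Lemma~\ref{interval}}
For large $m$, both $K_a(m_a)$ and $K_b(m_b)$ are L-spaces, and $m+nw^2>0$ on $[a,b]$.
So $[a,b]$ avoids the rational longitude of $M_m$, and Corollary~\ref{arc} applies.
For $\LL^-$ take the mirror image.
\epf{Lemma~\ref{interval}}

\section{L-space knots of opposite signs}
\label{opposite}

In this section we prove the following, which implies the ``only if'' part of Theorem~\ref{shape} by Lemma~\ref{interval}.

\begin{theorem}
\label{signs}
One of the following holds.
\begin{enumerate}
\item $\LL^+$ or $\LL^-$ is empty.
\item $\LL^+$ contains every $n\gg0$ and $\LL^-$ contains every $n\ll0$.
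\item $\LL\subset\{a,a+1\}$ for some integer $a$.
\end{enumerate}
\end{theorem}

We begin with a known consequence of the adjunction inequality for $\tau$.

\begin{lemma}
\label{tau}
If $a<b$, then $2\tau(K_b)-2\tau(K_a)\le(b-a)w(w-1)$.
\end{lemma}

\pf{Lemma~\ref{tau}}
It suffices to treat $a=0$, $b=1$.
Take a slice disk for $K\sharp(-K)$, where the concordance inverse $-K$ is added in a small ball, and attach a $(-1)$--framed $2$--handle to $B^4$ along $c$.
We obtain a disk $D$ in a punctured $\overline{\mathbb{C}P^2}$ which is bounded by $K_1\sharp(-K)$ and represents $w$ times a generator.
The inequality $2\tau(\partial D)+|[D]|+[D]\cdot[D]\le0$ of \cite[Theorem~1.1]{OStau} reads $2\tau(K_1)-2\tau(K)+w-w^2\le0$.
\epf{Lemma~\ref{tau}}

\begin{proposition}
\label{two sided}
If $a\in\LL^-$, $b\in\LL^+$ and $a<b$, then $\LL^-$ contains every $n\le a$ and $\LL^+$ contains every $n\ge b$.
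\end{proposition}

\pf{Proposition~\ref{two sided}}
Lemma~\ref{tau} gives
\[
2g(K_a)+2g(K_b)\le(b-a)w(w-1).
\]
Suppose that $w\le1$.
Then both knots are trivial, so $c$ is a knot in the solid torus $S^3-\mathrm{int}N(K_a)$ with a nontrivial surgery yielding a solid torus.
By \cite{Gabai} it lies in a ball or is a closed braid, and in the latter case it is the core.
Both are excluded by our standing assumption.
Hence $w\ge2$.

Choose $m$ so that $m_a=-2g(K_a)-1$.
Then
\[
m_b=m_a+(b-a)w^2\ge 2g(K_b)-1+(b-a)w\ge 2g(K_b)+1.
\]
Thus $K_a(m_a)$ and $K_b(m_b)$ are L-spaces.
Since $m_a<0<m_b$, the rational longitude $n=-m/w^2$ lies between $a$ and $b$.
By Corollary~\ref{arc}, $K_n(m_n)$ is an L-space for all $n\le a$, where $m_n<0$, and for all $n\ge b$, where $m_n>0$.
\epf{Proposition~\ref{two sided}}

When the positive knot comes first, there need be no $m$ for which both surgeries are L-spaces, and we use $\mathrm{HF}^+$ instead.
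For a rational homology sphere $Y$, the module $\mathrm{HF}^+(Y,\mathbf{t})$ is the sum of a tower $\TT=\F[U,U^{-1}]/U\F[U]$ and a finite reduced part.
Grade it modulo $2$ so that the tower is even.
For $\epsilon\in\{\mathrm{even},\mathrm{odd}\}$ put
\[
q_\epsilon(Y,\mathbf{t})=\dim\ \mathrm{HF}^+_\epsilon(Y,\mathbf{t})\big/\,U\cdot\mathrm{HF}^+_\epsilon(Y,\mathbf{t}).
\]
This is the number of cyclic summands of parity $\epsilon$ in the reduced part.
For knots in $S^3$, computations like the following one can be found in \cite{Gai}.

\begin{lemma}
\label{blocks}
Let $m>0$ be an integer such that $K(m)$ is an L-space.
There is an integer $\rho\ge0$ with the following property.
Let $s\ne w^2/m$ be a rational number with denominator $d\ge1$, and let $c^*\subset Y=Y(m,s)$ be the core of the surgery on $c$.
Let $\epsilon$ be even if $s<w^2/m$, and odd otherwise.
Then the multiset in which each $\mathbf{t}\in\mathrm{Spin}^c(Y)$ occurs $q_\epsilon(Y,\mathbf{t})$ times is a sum of $\rho$ progressions of the form
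\[
\mathbf{t},\quad \mathbf{t}+\PD[c^*],\quad\dots,\quad\mathbf{t}+(d-1)\PD[c^*].
\]
\end{lemma}

\pf{Lemma~\ref{blocks}}
To each relative $\mathrm{spin}^c$ structure $\xi$ for $c\subset K(m)$, Ozsv\'ath and Szab\'o \cite{OSrat} associate complexes $A^+_\xi$ and $B^+_\xi$.
The first computes $\mathrm{HF}^+$ of a large surgery on $c$ in one $\mathrm{spin}^c$ structure, and the second does the same for $K(m)$.
Hence $H_*(B_\xi^+)=\TT$.
Grade both so that their towers are even.
Let $\rho_\xi$ be the dimension of the cokernel of $U$ on $H_{\mathrm{odd}}(A^+_\xi)$.
Almost all $\rho_\xi$ vanish, and we put $\rho=\sum_\xi\rho_\xi$.

Suppose first that $d=1$.
By \cite[Theorem~6.1]{OSrat}, $\mathrm{HF}^+(Y,\mathbf{t})$ is the homology of the mapping cone of
\[
D=v+h:\bigoplus A^+_\xi\longrightarrow\bigoplus B^+_\xi .
\]
Here $\xi$ runs over the structures lying over $\mathbf{t}$, which form one orbit under translation by the framing curve.
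The maps $v$ and $h$ are isomorphisms in high degrees, so they preserve parity.
Far along the orbit, $v$ is a quasi-isomorphism at one end and $h$ at the other, so the cone can be truncated.
In $H_1(M_m;\mathbb{Q})$ the framing curve is $s-w^2/m$ times the meridian.
As for knots in $S^3$, the truncated cone has one more $B$ than $A$ if this number is negative, and one more $A$ than $B$ if it is positive.
Taking Euler characteristics in high degrees, we see that the towers of the $B_\xi^+$ have parity $\epsilon$ in $\mathrm{HF}^+(Y,\mathbf{t})$.
We therefore have an exact sequence of $\F[U]$--modules
\[
0\longrightarrow\mathrm{coker}\,D_*\longrightarrow\mathrm{HF}^+_\epsilon(Y,\mathbf{t})\longrightarrow\bigoplus H_{\mathrm{odd}}(A^+_\xi)\longrightarrow0 .
\]
Since $\mathrm{coker}\,D_*$ is a quotient of a sum of towers, $U$ acts surjectively on it.
Hence $q_\epsilon(Y,\mathbf{t})$ is the sum of the $\rho_\xi$ with $\xi$ lying over $\mathbf{t}$, as required.

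For general $d$ we follow \cite[Section~7]{OSrat}.
The manifold $Y$ is an integral surgery on $c\,\sharp\,O\subset K(m)\,\sharp\,L$, where $L$ is a lens space of order $d$ and $O\subset L$ is a knot whose exterior is a solid torus $V$.
The framing curve is again rationally $s-w^2/m$ times the meridian.
The filling solid torus is attached to $V$ along one of its own longitudinal annuli, so the core $e$ of $V$ becomes $c^*$ in $Y$.
The knot Floer complex of $O$ has $d$ generators, in the relative $\mathrm{spin}^c$ structures $\eta+i\,\PD[e]$ with $0\le i<d$, for some $\eta$.
Each relative $\mathrm{spin}^c$ structure for $c\,\sharp\,O$ is uniquely of the form $\xi\,\sharp\,(\eta+i\,\PD[e])$ with $0\le i<d$.
By the K\"unneth formula \cite[Section~5]{OSrat}, its complexes are $A^+_\xi$ and $B^+_\xi$.
Now apply the preceding paragraph to $c\,\sharp\,O$.
Each $\xi$ contributes $\rho_\xi$ copies of a progression of length $d$ and step $\PD[c^*]$.
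\epf{Lemma~\ref{blocks}}

\begin{proposition}
\label{wrong order}
If $K$ is a positive L-space knot and $d\ge2$, then $K_d$ is not a nontrivial negative L-space knot.
\end{proposition}

\pf{Proposition~\ref{wrong order}}
For a knot $J$ and a large integer $N$, identify $\mathrm{Spin}^c(J(N))$ with $\Z/N\Z$ in the usual way.
Conjugation is then $\sigma\mapsto-\sigma$, and the meridian of $J$ acts by $\pm1$.
For $|\sigma|\le N/2$, the reduced part of $\mathrm{HF}^+(J(N),\sigma)$ vanishes unless $|\sigma|<g(J)$.

\begin{claim}
\label{negative}
If $J$ is a negative L-space knot, then $q_{\mathrm{even}}(J(N),\sigma)=1$ for $|\sigma|<g(J)$.
\end{claim}

\pf{Claim~\ref{negative}}
The mirror image $J^*$ is a positive L-space knot.
The mapping cone for $(J^*(-N),\sigma)$ reduces to a map $\TT\to\TT\oplus\TT$ whose components are $U^{t}$ and $U^{t+|\sigma|}$, where $t=t_{|\sigma|}(J)$.
This $t$ is positive for $|\sigma|<g(J)$.
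So the reduced part is nonzero, cyclic and odd.
Reversing orientation dualizes the reduced part and switches its parity.
\epf{Claim~\ref{negative}}

Suppose that $K_d$ is a negative L-space knot of genus $h\ge1$.
Choose a large \emph{even} integer $m$, and let $\rho$ be as in Lemma~\ref{blocks}.
In $K_n(m_n)$ the core $c^*$ is isotopic to the longitude of $c$, so it is homologous to $\pm w$ times a meridian of $K_n$.
By Lemma~\ref{blocks} and Claim~\ref{negative}, the set $I=\{1-h,\dots,h-1\}$ is partitioned into $\rho$ progressions
\[
\sigma,\quad\sigma+w,\quad\dots,\quad\sigma+(d-1)w,
\]
each with $d$ distinct elements.
As $m$ is large, these are progressions in $\Z$, and not merely modulo $m_d$.

Thus $w\ne0$ and $d\rho=2h-1$, so \emph{$\rho$ is odd}.
Each residue class modulo $w$ meets $I$ in a multiple of $d$ elements.
These $w$ numbers differ from each other by at most $1$, and $d\ge2$, so they are all equal.
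Hence $w$ divides $2h-1$, and \emph{$w$ is odd}.

Now apply Lemma~\ref{blocks} to $K_2(m_2)$.
Since $m_2=m+2w^2$ is even, the parity of $\sigma\in\Z/m_2\Z$ is defined.
Each of the $\rho$ progressions $\{\sigma,\sigma+w\}$ has exactly one odd term, so
\[
\rho=\sum_{\sigma\ \mathrm{odd},\ |\sigma|<g(K_2)}q_{\mathrm{even}}(K_2(m_2),\sigma).
\]
The terms for $\sigma$ and $-\sigma$ are equal by conjugation symmetry.
Therefore $\rho$ is even, a contradiction.
\epf{Proposition~\ref{wrong order}}

\pf{Theorem~\ref{signs}}
Assume that (1) and (2) fail, and take any $a\in\LL^+$ and $b\in\LL^-$.
Proposition~\ref{two sided} gives $a\le b$.
If $b-a\ge2$, then $K_b$ is trivial by Proposition~\ref{wrong order}, and $K_a$ is trivial by the same proposition for the mirror family.
But then $a\in\LL^-$ and $b\in\LL^+$, and Proposition~\ref{two sided} yields (2).
So $0\le b-a\le1$ for every such pair, and (3) follows.
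\epf{Theorem~\ref{signs}}

\section{L-space surgeries and twisting along simple circles}
\label{simple circles}

In this section we prove Theorems~\ref{three} and \ref{formula} and Corollary~\ref{infinite}.

\begin{definition}[\textbf{simple circle}]
We say that $c$ is \textit{simple} for $K$ if there is an integer $m_0>0$ such that $s=\infty$ is an interior point of the set of L-space slopes of $M_{m_0}$.
\end{definition}

By Lemma~\ref{interval}, $c$ is simple whenever $\pm1\in\LL^+$.
Assume that $c$ is simple.
Then $K$ is a positive L-space knot, so $u$ and $\ell$ are defined.
If $|s|$ is large, then $Y(m_0,s)$ and the lens space $Y(\infty,s)$ are L-spaces, and the exterior of $K$ in this lens space has rational longitude $w^2/s<m_0$.
By Corollary~\ref{arc}, $Y(m,s)$ is an L-space for every $m\ge m_0$.
So $\infty$ is an interior L-space slope of $M_m$ for all $m\ge m_0$.
Also $K\cup c$ is an \textit{L-space link}, meaning that all its sufficiently large integral surgeries are L-spaces.

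Identify $H_1(S^3-(K\cup c))$ with $\Z^2$ so that $\mu_K=(1,0)$ and $\mu_c=(0,1)$, and write $x^iy^j$ for $(i,j)$ in the group ring.
The longitude $\lambda_c$ is $(w,0)$.
For an integer $m>0$ we have $H_1(M_m)=\Z^2/\Z(m,w)$, and we take $\phi(i,j)$ to be a positive multiple of $wi-mj$.
The core of the surgery on $K$ is homologous to $\pm\mu_K$, so the gluing formula for torsion \cite[VII.1]{Tur} gives
\begin{equation}
\label{gluing}
(1-x)\,\Theta(M_m)\doteq\Delta_{K\cup c}(x,y)\pmod{x^my^w-1}.
\end{equation}

\begin{proposition}
\label{Alexander}
If $c$ is simple, then $\Delta_{K\cup c}\doteq F$, where
\[
F(x,y)=\sum_{i=0}^{\ell}x^i\,\frac{y^{u(i)}-y^{u(i-1)}}{y-1}.
\]
\end{proposition}

\pf{Proposition~\ref{Alexander}}
Let $m>\ell$ be large, let $S\subset H_1(M_m)$ be as in Theorem~\ref{RRthm}, and let $\widetilde S\subset\Z^2$ be its preimage.
Since $\infty$ is an interior L-space slope, $-\mu_c\notin\DD$.
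As $\phi(-\mu_c)>0$, this means $\widetilde S-(0,1)\subset\widetilde S$.
Hence
\begin{equation}
\label{graph}
\widetilde S=\{(i,j)\mid j<f(i)\}
\end{equation}
for a function $f:\Z\to\Z$ with $f(i+m)=f(i)+w$.
For any set of this form,
\begin{equation}
\label{difference}
(1-x)\sum_{h\in S}[h]=\sum_{i=0}^{m-1}x^i\,\frac{y^{f(i)}-y^{f(i-1)}}{y-1}\pmod{x^my^w-1}.
\end{equation}
On the other hand, the Torres formula \cite{Torres} says that
\[
\Delta_{K\cup c}(x,1)\doteq\frac{1-x^w}{1-x}\,\Delta_K(x)=\sum_{i=0}^{\ell}\bigl(u(i)-u(i-1)\bigr)x^i .
\]
Setting $y=1$ in \eqref{gluing} and \eqref{difference}, we obtain
\[
\sum_{i=0}^{m-1}\bigl(f(i)-f(i-1)\bigr)x^i\doteq\sum_{i=0}^{m-1}\bigl(u_m(i)-u_m(i-1)\bigr)x^i\pmod{x^m-1}.
\]
If $w>0$, the sign implicit in $\doteq$ is positive, because both sides take the value $w$ at $x=1$.
If $w=0$, both sides vanish.
In either case $f=u_m$ after a translation of $\widetilde S$.
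By \eqref{gluing} and \eqref{difference}, $\Delta_{K\cup c}\doteq F$ modulo $x^my^w-1$.
Once $m$ exceeds the sum of the $x$--breadths of these two polynomials, this congruence lifts to $\Z[x^{\pm1},y^{\pm1}]$.
\epf{Proposition~\ref{Alexander}}

\begin{proposition}
\label{coherent}
If $c$ is simple, then $c$ links $K$ coherently and $w\ge2$.
\end{proposition}

\pf{Proposition~\ref{coherent}}
We recall some properties of the L-space link $K\cup c$; see \cite{Liu,GN,BG}.
For $i,j\in\Z+w/2$, let $A^-(i,j)$ be the part of the link Floer complex in Alexander filtration at most $(i,j)$.
Its homology is a free $\F[U]$--module of rank one, generated in a degree $-2H(i,j)$, and the inclusions among these complexes are injective on homology.
For $i\gg0$ we have $H(i,j)=\max\{0,\,w/2-j\}$, since $c$ is unknotted.
Finally,
\[
H(i-1,j)+H(i,j-1)-H(i-1,j-1)-H(i,j)
\]
is, up to sign, the coefficient of $x^iy^j$ in $(xy)^{1/2}\Delta_{K\cup c}$, where $\Delta_{K\cup c}$ is symmetrized.

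By Proposition~\ref{Alexander}, $\Delta_{K\cup c}$ is zero if $w=0$, and has $y$--breadth at most $w-1$ otherwise.
So this coefficient vanishes for $j>w/2$.
For such $j$ the difference $H(i,j-1)-H(i,j)$ is thus independent of $i$, and it is zero for $i\gg0$.
Hence $A^-(i,j-1)\to A^-(i,j)$ is a quasi-isomorphism for every $i$.
It follows that $\mathrm{HFL}^-(i,j)=0$ whenever $j>w/2$.
The same holds for $\widehat{\mathrm{HFL}}(i,j)$, which is computed by an iterated mapping cone of the complexes for $\mathrm{HFL}^-(i',j')$ with $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$.

Let $\|D\|$ be the Thurston norm, in the link exterior, of the class of a disk $D$ bounded by $c$.
The link is not split, so by \cite[Theorem~1.1]{OSnorm} the number $\|D\|+1$ is twice the largest $j$ in the support of $\widehat{\mathrm{HFL}}$.
Thus $0\le\|D\|\le w-1$.

We finish as in \cite[Section~2]{BM2}.
Take a norm-minimizing surface in this class with coherently oriented boundary.
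Its boundary consists of one longitude of $c$ and $w$ meridians of $K$, and for homological reasons these lie on one component.
If that component has genus $h$, then $2h+w-1\le w-1$, so it is planar.
Capping off the meridians gives a disk bounded by $c$ which meets $K$ exactly $w$ times.
Our standing assumption gives $w\ge2$.
\epf{Proposition~\ref{coherent}}

\pf{Theorem~\ref{three}}
By Theorem~\ref{signs}, one of the intervals $\LL^\pm$ has at least three elements.
So we can arrange that $-1,0,1\in\LL^+$.
Then $c$ is simple, and Proposition~\ref{coherent} applies.
Coherence is unaffected by twisting along $c$ and by taking mirror images.
\epf{Theorem~\ref{three}}

\begin{proposition}
\label{fillings}
Let $c$ be simple, and let $m\ge\ell$ be an integer.
Assume that $m$ is sufficiently large or that $1\in\LL^+$.
Then, for $s\in\mathbb{Q}$, the manifold $Y(m,s)$ is an L-space if and only if $s\ne w^2/m$ and
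\begin{equation}
\label{criterion}
u_m(i)-u_m(i+aw)\le1-as\quad\text{for all } i,a\in\Z\text{ with } a\,(w^2/m-s)>0.
\end{equation}
If $s\le0$, then $u_m$ may be replaced by $u$ in \eqref{criterion}.
\end{proposition}

\pf{Proposition~\ref{fillings}}
Since $m\ge2g+1$, the slope $\infty$ is an L-space slope of $M_m$.
There is a second one.
For large $m$ we saw this above, and if $1\in\LL^+$ it holds because $m+w^2\ge2g(K_1)$ by Lemma~\ref{tau}.
So Theorem~\ref{RRthm} applies.

For $f=u_m$, the right side of \eqref{difference} equals $F$ modulo $x^my^w-1$.
(If $m=\ell$, its term with $i=0$ is the sum of the terms of $F$ with $i=0$ and $i=\ell$.)
Since $\phi(\mu_K)>0$, the element $1-x$ is invertible as a series.
By \eqref{gluing} and Proposition~\ref{Alexander}, the set $\widetilde S$ is given by \eqref{graph} with $f=u_m$, up to translation.
The class $a\lambda_c+b\mu_c$ has slope $b/a$ and maps to $(aw,b)$.
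It therefore belongs to $\DD$ if and only if
\[
aw^2>bm\qquad\text{and}\qquad b\ge u_m(i+aw)-u_m(i)+1\ \text{ for some } i .
\]
No class with $a=0$ satisfies both conditions, so $\infty$ is an interior L-space slope.
Consequently $s\ne w^2/m$ is an L-space slope if and only if no element of $\DD$ has its slope in the open arc from $\infty$ to $s$ which avoids $w^2/m$.

This arc is $(-\infty,s)$ if $s<w^2/m$, and $(s,\infty)$ otherwise.
In both cases, the classes with slope in the arc and $aw^2>bm$ are those with $a(w^2/m-s)>0$ and $b<as$.
None of them lies in $\DD$ exactly when $u_m(i+aw)-u_m(i)+1\ge as$ for all $i$ and all such $a$.
This is \eqref{criterion}.

If $s\le0$, then only $a>0$ occurs, and only positive differences can violate \eqref{criterion}.
By periodicity we may take $0\le i<m$.
Then $u_m(i)>u_m(i+aw)$ forces $i+aw<m$, because $u_m\ge w$ on $[m,\infty)$.
Likewise $u(i)>u(i+aw)$ forces $0\le i<i+aw<\ell$.
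As $u_m=u$ on $[0,m)$, the last assertion follows.
\epf{Proposition~\ref{fillings}}

\begin{proposition}
\label{simple formula}
Assertions $(2)$ and $(4)$ of Theorem~\ref{formula} hold for every simple circle $c$.
Moreover $\LL^+$ is bounded below, and $\Delta_{K_n}$ has breadth $2g+nw(w-1)$ for $n\ge0$.
\end{proposition}

\pf{Proposition~\ref{simple formula}}
We have $n\in\LL^+$ if and only if $Y(m,-1/n)$ is an L-space for all large $m$.
For $n>0$, assertion (2) is thus contained in Proposition~\ref{fillings}.

Let $n<0$.
For large $m$, condition \eqref{criterion} reads
\[
u_m(i)-u_m(i-kw)\le1+k/|n|\qquad(0\le i<m,\ k>0),
\]
where $k=-a$.
Note that $u_m=u$ on $[\ell-m,m)$.
Letting $m\to\infty$ gives the same inequalities for $u$; those with $i<0$ hold trivially.
Conversely, assume them for $u$, and let $m\ge\max\{2\ell,\,5|n|w^2\}$.
If $kw\le m-\ell$, then the inequality for $u_m$ coincides with the one for $u$.
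Otherwise $kw\ge m/2$.
Since $|u_m(i)-wi/m|\le w$ for all $i$, we then have
\[
u_m(i)-u_m(i-kw)\le kw^2/m+2w\le5kw^2/m\le k/|n|.
\]
This proves (2).
Taking $i=\ell$ and a fixed $k>\ell/w$, we see that a negative $n\in\LL^+$ satisfies $w\le1+k/|n|$.
As $w\ge2$, the set $\LL^+$ is bounded below.

In the exterior of $K_n$ we have $\mu_c=nw\mu_K$, so the Torres formula gives
\[
\frac{1-t^w}{1-t}\,\Delta_{K_n}(t)\doteq F(t,t^{nw}).
\]
This is (4), because $|u(i)-u(i-1)|\le1$.
For $n\ge0$ the sum in (4) has a unique lowest term $1$, from $i=0$, and a unique highest term $t^{\ell+nw(w-1)}$, from $i=\ell$.
This gives the breadth.
\epf{Proposition~\ref{simple formula}}

\pf{Theorem~\ref{formula}}
The circle $c$ is simple.
Assertion (1) is Proposition~\ref{fillings} with $s=-1/n$, and (2) and (4) have just been proved.

By (1), the condition in (3) says that $\ell+nw^2<0$ and that $K_n(\ell+nw^2)$ is an L-space.
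This certainly implies $n\in\LL^-$.
Conversely, let $n\in\LL^-$ be nonzero.
Then case (2) of Theorem~\ref{signs} holds, so $\LL^-$ contains every integer below $n$.
The positive L-space knot $K_1$ is nontrivial by Proposition~\ref{simple formula}, so $1\notin\LL^-$ and $n<0$.
Lemma~\ref{tau} gives $2g+2g(K_n)\le|n|w(w-1)$, whence
\[
\ell+nw^2\le-2g(K_n)-1-(|n|-1)w\le -2g(K_n)-1 .
\]
Thus $\ell+nw^2$ is a negative L-space surgery slope of $K_n$.
\epf{Theorem~\ref{formula}}

\pf{Corollary~\ref{infinite}}
Proposition~\ref{fillings} with $s=0$ shows that (1) and (2) are equivalent, and with $s=-1/n$ it shows that (2) implies (3).
Clearly (3) implies (4).
If $\LL$ is infinite, then so is $\LL^+$ by Theorem~\ref{signs}.
Being bounded below, $\LL^+$ contains arbitrarily large $n$.
Letting $n\to\infty$ in Theorem~\ref{formula}(2) gives (2).
\epf{Corollary~\ref{infinite}}

\section{Twist families with prescribed L-space knots}
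\label{examples}

The knots in Theorem~\ref{finite} are torus knots with extra twists on two strands.
Morton \cite{Morton} computed the Alexander polynomials of such knots, and the case $k=1$, $n>0$ is covered by Vafaee \cite{Vaf}.

\medskip

\pf{Theorem~\ref{finite}}
Put $p=4k$ and $q=6k+1$.
Place $K=T_{p,q}$ as a straight curve on the flat torus $\Sigma$ of a Heegaard splitting $S^3=V_1\cup_\Sigma V_2$.
Let $\gamma\subset\Sigma$ be a short straight arc crossing two adjacent strands of $K$.
The twisting circle $c$ is the union of two copies of $\gamma$ with common endpoints, pushed into $V_1$ and $V_2$ respectively, and $w=2$.

\begin{claim}
\label{torus simple}
The circle $c$ is simple for $K$.
\end{claim}

\pf{Claim~\ref{torus simple}}
We have $K(pq)=L_1\sharp L_2$, where $L_j$ minus a ball is $V_j$ with a $2$--handle attached along $K$.
The summing sphere is the annulus $\Sigma-\mathrm{int}N(K)$ capped off by two disks.
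It meets $c$ in the two points $\partial\gamma$, so $c=c_1\sharp c_2$ with $c_j\subset L_j$.
Choose a straight meridian $\alpha_j$ of $V_j$ disjoint from $\gamma$.
Then $(\Sigma,\alpha_j,K)$, with base points $\partial\gamma$, is a doubly pointed Heegaard diagram for $c_j$.
It has exactly $|H_1(L_j)|$ generators, so $\dim\widehat{\mathrm{HFK}}(L_j,c_j)=|H_1(L_j)|$.
By the K\"unneth formula, $\dim\widehat{\mathrm{HFK}}(K(pq),c)=pq$.
Now apply the last assertion of Theorem~\ref{RRthm}.
\epf{Claim~\ref{torus simple}}

Here $\Gamma$ is the semigroup generated by $p$ and $q$, and $i\in\Gamma$ if and only if $2g-1-i\notin\Gamma$.
Put $X=\Gamma\cap(\Gamma+1)$.
Then $u(i)=2$ exactly when $i\in X$, and $u(i)=0$ exactly when $2g-i\in X$.
The inequality in Theorem~\ref{formula}(2) fails precisely when $u(i)=2$, $u(i+2a)=0$ and $a/n<1$.
By Proposition~\ref{simple formula}, a nonzero $n$ therefore lies outside $\LL^+$ if and only if
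\begin{equation}
\label{fail}
2g-2a\in X+X\quad\text{for some integer } a \text{ with } 0<a/n<1 .
\end{equation}

Put $\eta=(3k-1)p=(2k-1)q+1$.
Then $\eta+\Gamma\subset X$.
Conversely, let $i=\alpha p+\beta q$ and $i-1=\alpha'p+\beta'q$ with nonnegative coefficients.
Then
\[
(\alpha-\alpha',\,\beta-\beta')=(3k-1,\,1-2k)+j(q,-p)
\]
for some integer $j$.
If $j\ge0$, then $\alpha\ge3k-1$ and $i\in\eta+\Gamma$.
If $j<0$, then $\beta\ge2k+1$ and $i>\eta+p$.
So the two smallest elements of $X$ are $\eta$ and $\eta+p$.
Since $2g=6k(4k-1)$, the two smallest elements of $X+X$ are $2\eta=2g-2k$ and $2\eta+p=2g+2k$.
Hence \eqref{fail} holds exactly when $|n|>k$, and $\LL^+=[-k,k]$.
As this set is finite with at least three elements, Theorem~\ref{signs} gives $\LL^-=\emptyset$.
\epf{Theorem~\ref{finite}}

\pf{Theorem~\ref{shape}}
The ``only if'' part was proved in Section~\ref{opposite}.
For the converse it suffices to realize each set up to translation and reflection of $\Z$.

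For odd $r$, let $C_r(J)$ be the two-strand cable of $J$ of slope $r/2$.
By Hedden \cite{Hed} and Hom \cite{Hom}, $C_r(J)$ is a positive L-space knot if and only if $J$ is one and $r\ge4g(J)-2$.
This is also true for trivial $J$, and negative L-space knots are handled by taking mirror images.
If $c$ is disjoint from $N(J)$ and has linking number $v$ with $J$, then the $n$--twist along $c$ carries $C_r(J)$ to $C_{r+2nv^2}(J_n)$.

\medskip
$\bullet$ \textit{Finite intervals.}
Let $\{J_n\}$ be the family of Theorem~\ref{finite}, and put $g=g(J_0)$.
It contains no negative L-space knot.
We have $g(J_n)=g+n$ for $0\le n\le k$ by Proposition~\ref{simple formula}, and $g(J_n)\ge g+n$ for $-k\le n<0$ by Lemma~\ref{tau}.
For $j\ge1$ let $K_n=C_{4g-4j-1+8n}(J_n)$.
The cabling criterion gives $\LL=\{n\mid j\le n\le k\}$.
This realizes every finite length, and $j=k+1$ gives the empty set.

\medskip
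$\bullet$ \textit{Half-lines.}
Let $c$ be a meridian of the companion $T_{3,2}$, and let $K_n=C_{3+2n}(T_{3,2})$.
Then $\LL=\{n\mid n\ge0\}$.

\medskip
$\bullet$ \textit{Complements of finite intervals, including $\Z$.}
Let $J_n=T_{2n+1,2}$, which is a positive L-space knot exactly for $n\ge-1$ and a negative one exactly for $n\le0$.
Its genus is $n$ for $n\ge0$ and $-n-1$ for $n<0$.
For $j\ge1$ let $K_n=C_{8n-4j-1}(J_n)$.
The criterion gives $\LL^+=\{n\mid n\ge j\}$ and $\LL^-=\{n\mid n\le0\}$.
So the complement of $\LL$ is an interval with $j-1$ elements.
\epf{Theorem~\ref{shape}}

\section{Knots in twist families with infinitely many L-space knots}
\label{no circle}

\pf{Theorem~\ref{obstruction}}
The conclusion is unchanged by taking mirror images, so assume that $\LL^+$ is infinite.
By Lemma~\ref{interval} and Proposition~\ref{simple formula}, $\LL^+=\{n\mid n\ge b\}$ for some $b$.

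We first show that $\mathrm{HF}^+(K(N))$ is supported in even degrees for large $N$.
This is clear if $b\le0$.
If $b>0$, apply Lemma~\ref{blocks} to the link $K_b\cup c$ and a large $m$.
The slope $s=-1$ gives the L-space $K_{b+1}(m+w^2)$, so $\rho=0$.
The slope $s=1/b$ exceeds $w^2/m$ and gives $K(m-bw^2)$.
Hence $q_{\mathrm{odd}}$ vanishes for this manifold, as required.

Let $C=\mathrm{CFK}^\infty(K)$, with its two filtrations denoted by $(p,q)$, and let $i\ge0$.
By the large surgery formula \cite{OSknot}, $A_i^+=C\{p\ge0\text{ or }q\ge i\}$ has homology only in even degrees.
The projection $A^+_i\to C\{p\ge0\}$ is surjective on homology.
So the homology of its kernel $C\{p<0,\ q\ge i\}$ embeds in $H_*(A_i^+)$, and is also even.
The Euler characteristic of this kernel is $t_i(K)$, so $t_i(K)\ge0$.
If $K$ is nontrivial and $i=g(K)-1$, the homology of the kernel is $\widehat{\mathrm{HFK}}(K,g(K))$, which is nonzero \cite{OSgenus}.
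Thus $a_{g(K)}=t_{g(K)-1}(K)>0$.
Finally, the figure-eight knot has $t_0=-1$.
\epf{Theorem~\ref{obstruction}}

\section{Questions}
\label{questions}

Theorem~\ref{shape} classifies the sets $\LL$, but one point about signs is left open in case (3) of Theorem~\ref{signs}.
The Whitehead link shows that Proposition~\ref{wrong order} fails for $d=1$ when $K$ is trivial.

\begin{question}
Can $K_0$ be a nontrivial positive L-space knot while $K_1$ is a nontrivial negative L-space knot?
\end{question}

Our realization of the sets in Theorem~\ref{shape} uses cables.

\begin{question}
Is each of these sets realized by a hyperbolic link $K\cup c$?
\end{question}

Theorem~\ref{obstruction} gives only necessary conditions, and all L-space knots satisfy them.

\begin{question}
Does every L-space knot $K$ have a circle $c$ with $\LL(K,c)$ infinite?
\end{question}

\end{document}
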